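\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{A Classification of Bounded Topological Speedups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal bounded speedups of an arbitrary minimal Cantor system in terms of its finite covers and their dimension groups. Alvin, Ash and Ormes proved that a minimal bounded speedup of a substitution system is a substitution system. We prove the converse and determine which substitution systems arise: there is an algorithm that decides whether one substitution system is a bounded speedup of another, and an algorithm that counts the speedups with a given orbit number. We also show that flow equivalence of substitution systems is decidable, and we replace the known bounds on the entropy of a bounded speedup by an exact formula.
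\end{abstract}

\maketitle

\section{Introduction}

A \emph{bounded speedup} of a minimal Cantor system $(X,T)$ is a homeomorphism $S(x)=T^{p(x)}(x)$ whose jump function $p:X\to\Z^+$ is bounded, or equivalently continuous. Each $T$-orbit then splits into the same number $c$ of $S$-orbits, called the \emph{orbit number}. These maps were first studied by Alvin, Ash and Ormes \cite{AAO}. For minimal $S$ they proved that if $T$ is an odometer then $S$ is conjugate to $T$, and that if $T$ is a substitution system then so is $S$, although for $c>1$ it is not conjugate to $T$. They also showed that
\begin{equation}\label{eq:old}
c\,h(T)\le h(S)\le h(T)\sup_{\mu\in\MM(X,S)}\int p\,d\mu ,
\end{equation}
where $\MM(X,S)$ is the set of $S$-invariant Borel probability measures. In this paper we determine exactly which systems occur as minimal bounded speedups of $T$.

The neighboring problems already have complete answers. In the measurable category, Arnoux, Ornstein and Weiss \cite{AOW} showed that any aperiodic automorphism is isomorphic to a speedup of any ergodic one. For minimal Cantor systems, orbit equivalence was characterized through dimension groups by Giordano, Putnam and Skau \cite{GPS}, and speedups with unrestricted jump function by Ash and Ormes \cite{AO}. Boyle \cite{Boyle} proved that orbit equivalence with bounded jumps reduces to flip conjugacy. Work on bounded speedups since \cite{AAO} has concentrated on particular classes. Ash, Dykstra and LeMasurier \cite{ADL} studied speedups of substitution systems through Bratteli diagrams. Alvin and Radinger \cite{AR} showed that a speedup of a Toeplitz flow need not be Toeplitz. Bruin \cite{Bruin} proved that a transitive bounded speedup of a subshift is linearly recurrent if and only if the subshift is.

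We show that the minimal bounded speedups of $T$ with orbit number $c$, up to conjugacy in the topological full group, correspond bijectively to pairs $(Y,u)$. Here $Y$ is a minimal $c$-fold cover of $X$, and $u$ is a positive element of the dimension group of $Y$ whose transfer to $X$ is the order unit (Theorem \ref{thm:class}). Our main application is to substitution systems. A bounded speedup of $T$, minimal or not, is a finite union of substitution systems if and only if $T$ is a substitution system (Theorem \ref{thm:iff}). In that case, minimal speedups with different orbit numbers are not even flow equivalent (Proposition \ref{prop:asym}). It is decidable whether one substitution system is a bounded speedup of another (Theorem \ref{thm:decide}), and the number of speedups with a given orbit number is computable (Theorem \ref{thm:count}). This number is infinite for every sufficiently large $c$ such that $T^c$ is minimal (Theorem \ref{thm:large}). The same method decides flow equivalence of substitution systems (Corollary \ref{cor:flow}). Complete invariants for that relation are known \cite{BD,CH}, but we know of no earlier decision procedure.

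Several ingredients come from earlier work. The permutations that describe our covers, and the lifted substitution of Lemma \ref{lem:covers}, appear in \cite{AAO}, and \cite{Bruin} uses the associated group extension. Finite covers of tiling spaces are studied, and counted for substitutions, by G\"ahler, Liu and Sadun \cite{GLS}. The renormalization and pigeonhole argument in Lemma \ref{lem:finite} adapts the one used for factor maps by Salo and T\"orm\"a \cite{ST} and by Durand and Leroy \cite{DL}. Our algorithms call the conjugacy test of \cite{DL}.

Section 2 contains the classification. It ends with an exact entropy formula, which extends Neveu's theorem \cite{Neveu}, and with a dichotomy: when $0<h(T)<\infty$, the entropies that occur for a given orbit number $c$ either all equal $c\,h(T)$ or are dense in $[c\,h(T),\infty)$.

In Section 3 we treat odometers. There the orbit number is a complete invariant, even for conjugacy within the topological full group.

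Section 4 is devoted to substitution systems. It closes with examples and with the case that Theorem \ref{thm:large} leaves open.

\section{Finite Covers and Topological Entropy}

\subsection{Towers and dimension groups}

Let $(Y,R)$ be a minimal Cantor system. Its \emph{dimension group} is
$$K^0(Y)=C(Y,\Z)/\{g\circ R-g: g\in C(Y,\Z)\}.$$
We call a class \emph{positive} if it contains a nonnegative function that is not identically zero. The \emph{topological full group} $[[R]]$ consists of the homeomorphisms $y\mapsto R^{q(y)}y$ with $q\in C(Y,\Z)$.

A \emph{KR-partition} is a clopen partition $\{R^jA_i:0\le j<h_i,\ 1\le i\le I\}$. Its elements are the \emph{floors}, the floors with a given $i$ form a \emph{column} of height $h_i$, and $\bigcup_iA_i$ is the \emph{base}. Such a partition can be chosen to refine any given clopen partition, with its base inside any given nonempty clopen set and with arbitrarily large heights \cite{HPS}. If $f$ is constant on floors and has sum $s_i$ along the $i$th column, then $[f]=[\sum_i s_i1_{A_i}]$. If $g$ is constant on the base, then $g\circ R-g$ has sum zero along every column.

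For nonnegative $f\in C(Y,\Z)$ with $f\not\equiv0$, the \emph{tower} $Y^f$ is the space $\{(y,k):0\le k<f(y)\}$ with the following map. The point $(y,k)$ goes to $(y,k+1)$ if $k+1<f(y)$. Otherwise it goes to $(R^ny,0)$, where $n\ge1$ is least with $f(R^ny)>0$. This is a minimal Cantor system. For $f=1_U$ it is the induced system $(U,R_U)$. The next lemma is standard (compare \cite{PS,GPS}), but we need the form of the conjugacy.

\begin{lemma}\label{lem:tower}
If $[f]=[f']$, then there is a conjugacy $Y^f\to Y^{f'}$ of the form $(y,k)\mapsto(R^{n(y,k)}y,k'(y,k))$ with $n$ continuous.
\end{lemma}

\begin{proof}
Write $f'=f+g\circ R-g$. Define $f_n$ for $n\in\Z$ by $f_0=0$ and $f_{n+1}=f_n+f\circ R^n$, and define $f'_n$ likewise. Fix $y$. The points of $Y^f$ above the orbit of $y$ form one orbit, and the coordinate $(R^ny,k)\mapsto f_n(y)+k$ identifies it with $\Z$, on which the map acts as $t\mapsto t+1$. The same holds for $f'$.

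Send the point of $Y^f$ with coordinate $t$ to the point of $Y^{f'}$ with coordinate $t-g(y)$. Replacing $y$ by $R^jy$ lowers the two coordinates by $f_j(y)$ and by $f'_j(y)=f_j(y)+g(R^jy)-g(y)$ respectively. So the map does not depend on the choice of $y$ in its orbit. It is an equivariant bijection. The image of $(y,k)$ is determined by $f'_n(y)+k'=k-g(y)$, so $n$ and $k'$ are locally constant.
\end{proof}

We may therefore write $Y^u$ for a positive class $u$. Two systems are \emph{Kakutani equivalent} if they have conjugate induced systems on nonempty clopen sets. This is the same as flow equivalence \cite{PS}. Every system is a tower over each of its induced systems, so the systems Kakutani equivalent to $Y$ are exactly the $Y^u$, up to conjugacy.

\subsection{The cover of a speedup}

Fix a minimal Cantor system $(X,T)$.

\begin{definition}
A \emph{cover of degree $c$} is a homeomorphism $R$ of a compact metric space $Y$, together with a factor map $\pi:(Y,R)\to(X,T)$ that is a $c$-to-one local homeomorphism. An \emph{isomorphism} of covers is a conjugacy that commutes with the projections. A \emph{section} is a clopen set $U\subset Y$ that $\pi$ maps bijectively onto $X$. The \emph{transfer} is the map
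$$\pi_*f(x)=\sum_{\pi(y)=x}f(y).$$
\end{definition}

The transfer takes coboundaries to coboundaries, so it induces a surjection $\pi_*:K^0(Y)\to K^0(X)$. For a section $U$ we have $\pi_*1_U=1$.

Since $X$ is totally disconnected, $Y$ is a disjoint union of $c$ sections. So we may write
$$Y=X\times C,\qquad R(x,l)=(Tx,\kappa(x)l),$$
where $|C|=c$ and $\kappa:X\to\Sym(C)$ is continuous. The \emph{uniform lift} $\tilde m$ of $m\in\MM(X,T)$ is the product of $m$ with normalized counting measure on $C$. It is $R$-invariant, and $c\int f\,d\tilde m=\int\pi_*f\,dm$.

Take a KR-partition $\{T^jA_i\}$ of $X$ with $\kappa$ constant on floors. The sets $R^j(A_i\times\{l\})$ form the \emph{lifted partition} of $Y$, which has $c$ columns above each column of $X$. Rename $R^j(x,l)$ as $(T^jx,l)$ for $x\in A_i$ and $0\le j<h_i$. In the new coordinates $\kappa$ is trivial except on top floors. On the top floor of a column it equals the ordered product of the old values of $\kappa$ along that column. We call this the \emph{normal form} of the cover.

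\begin{lemma}\label{lem:split}
Every cover is a finite disjoint union of clopen invariant sets, each of which is a minimal cover.
\end{lemma}

\begin{proof}
Let $Y'\subset Y$ be a minimal set. The function $\sum_l1_{Y'}(x,l)$ is upper semicontinuous and $T$-invariant, hence constant. Each summand is upper semicontinuous, and it is also lower semicontinuous because it equals a constant minus the others. Thus $Y'$ is clopen and is a cover. Its complement is empty or is a cover of smaller degree, and we conclude by induction.
\end{proof}

Given a bounded speedup $S=T^p$, minimal or not, let $Y_S=\{(x,k):0\le k<p(x)\}$ be the tower over $(X,S)$ with height $p$. Put $\pi(x,k)=T^kx$ and $U_S=X\times\{0\}$.

\begin{lemma}\label{lem:dict}
If $S$ has orbit number $c$, then $Y_S$ is a cover of degree $c$, the set $U_S$ is a section meeting every orbit, and $\pi$ conjugates $R_{U_S}$ to $S$. The cover is minimal if and only if $S$ is.

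Conversely, let $U$ be a section of a minimal cover $Y$ of degree $c$. Then $S=\pi R_U(\pi|_U)^{-1}$ is a minimal bounded speedup with orbit number $c$, and $(Y_S,U_S)$ is isomorphic to $(Y,U)$.
\end{lemma}

\begin{proof}
We have $\pi R=T\pi$ because $T^{p(x)}x=Sx$. Each level $\{p>k\}\times\{k\}$ is mapped homeomorphically onto a clopen set. A pair $(T^{-k}x,k)$ lies in $Y_S$ exactly when $T^{-k}x$ is the last point of its $S$-orbit that comes at or before $x$ in the $T$-orbit. So the fibre of $x$ has one point for each of the $c$ orbits. The other assertions of the first part are immediate.

For the converse, the jump function of $S$ is the return time to $U$, which is continuous. The isomorphism is $(x,k)\mapsto R^k(\pi|_U)^{-1}x$.
\end{proof}

\subsection{The classification}

We first determine which classes are represented by sections.

\begin{lemma}\label{lem:section}
Let $Y$ be a minimal cover and let $f:Y\to[0,\infty)$ be locally constant.
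\begin{enumerate}
\item If $f$ is integer valued and $\pi_*[f]=[1]$, then $[f]=[1_U]$ for some section $U$.
\item If $\pi_*f=1$ and $\varepsilon>0$, then there is a section $U$ with $|\nu(U)-\int f\,d\nu|<\varepsilon$ for all $\nu\in\MM(Y,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a KR-partition of $X$ on whose floors $\kappa$ and all the functions $f(\cdot,l)$ are constant. Let $s_{i,l}$ be the sum of $f$ along the lifted column $(i,l)$. Suppose that $n_{i,l}\ge0$ are integers with $\sum_ln_{i,l}=h_i$. For each $i$, divide the heights $0,\dots,h_i-1$ into sets of sizes $n_{i,l}$, and take from column $(i,l)$ the floors whose heights lie in the $l$th set. The union of these floors is a section $U$, and $1_U$ has column sums $n_{i,l}$.

In case (1) we have $\pi_*f=1+g\circ T-g$, and we choose the partition so that $g$ is constant on its base. Then $\sum_ls_{i,l}=h_i$, and we take $n_{i,l}=s_{i,l}$.

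In case (2) we again have $\sum_ls_{i,l}=h_i$. Round the $s_{i,l}$ up or down to integers $n_{i,l}$ with the same sums. Then $|\nu(U)-\int f\,d\nu|$ is at most the measure of the lifted base. This is at most $1/\min_ih_i$, which we can make less than $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $(X,T)$ be a minimal Cantor system and let $c\ge1$. The assignment $S\mapsto(Y_S,[1_{U_S}])$ induces a bijection between
\begin{enumerate}
\item the minimal bounded speedups $S=T^p$ with orbit number $c$, up to conjugacy by elements of $[[T]]$, and
\item the pairs $(Y,u)$, up to isomorphism of covers, where $Y$ is a minimal cover of degree $c$ and $u\in K^0(Y)$ is a positive class with $\pi_*u=[1]$.
\end{enumerate}
The speedup corresponding to $(Y,u)$ is conjugate to $Y^u$. In particular, a minimal Cantor system is conjugate to a bounded speedup of $T$ if and only if it is conjugate to $Y^u$ for some such pair.
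\end{theorem}

\begin{proof}
Suppose that $S=T^p$ and $S'=T^{p'}$ satisfy $\phi S=S'\phi$, where $\phi=T^q\in[[T]]$. Since $T$ is aperiodic,
$$p(x)+q(Sx)=q(x)+p'(\phi x).$$
Define $\Psi:Y_S\to Y_{S'}$ by
$$\Psi\big(R^k(x,0)\big)=(R')^{k-q(x)}(\phi x,0),\qquad k\in\Z.$$
The identity above says that this respects the relation $R^{p(x)}(x,0)=(Sx,0)$, so $\Psi$ is well defined. It is continuous and equivariant, it commutes with the projections, and the same construction applied to $\phi^{-1}$ gives its inverse. The set $\Psi(U_S)$ is obtained by cutting $U_{S'}$ into finitely many clopen pieces and moving each by a power of $R'$. So the two sets have the same class, and the assignment is well defined on conjugacy classes.

Suppose next that $S$ and $S'$ give isomorphic pairs. Then they come from two sections $U,U'$ of one cover $Y$, with $[1_U]=[1_{U'}]$. By Lemma \ref{lem:tower}, there is a conjugacy from $R_U$ to $R_{U'}$ of the form $y\mapsto R^{n(y)}y$ with $n$ continuous. It projects to an element of $[[T]]$ that conjugates $S$ to $S'$. This proves injectivity.

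Finally, given $(Y,u)$, Lemma \ref{lem:section}(1) provides a section $U$ with $[1_U]=u$. Lemma \ref{lem:dict} turns it into a speedup that has the pair $(Y,u)$ and is conjugate to $(U,R_U)\cong Y^u$.
\end{proof}

\subsection{Entropy}

An $S$-invariant measure $\mu$ need not be $T$-invariant, so Neveu's formula does not apply to it. We associate to $\mu$ the measure
$$\bar\mu=\frac1{\int p\,d\mu}\sum_{k\ge0}(T^k)_*\big(\mu|_{\{p>k\}}\big).$$

\begin{theorem}\label{thm:entropy}
Let $S=T^p$ be a minimal bounded speedup, with cover $(Y,R)$ and section $U$. Then $\bar\mu\in\MM(X,T)$ for every $\mu\in\MM(X,S)$, and
$$h(S)=\sup_{\mu\in\MM(X,S)}h_{\bar\mu}(T)\int p\,d\mu=\sup_{\nu\in\MM(Y,R)}\frac{h_\nu(R)}{\nu(U)}.$$
\end{theorem}

\begin{proof}
Restricting to $U$ and normalizing gives a bijection $\nu\mapsto\mu$ from $\MM(Y,R)$ to $\MM(X,S)$, which preserves ergodicity. Its inverse spreads $\mu$ over the levels of the tower. Hence $1/\nu(U)=\int p\,d\mu$, and $\nu$ projects to $\bar\mu$. Abramov's formula gives $h_\mu(S)=h_\nu(R)/\nu(U)$. Since $\pi$ is finite-to-one, $h_\nu(R)=h_{\bar\mu}(T)$. Now apply the variational principle.
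\end{proof}

The upper bound in \eqref{eq:old} follows from $h_{\bar\mu}(T)\le h(T)$. The lower bound comes from the uniform lifts, which give every section measure $1/c$. We can also describe the range of the entropy.

\begin{theorem}\label{thm:range}
Suppose that $0<h(T)<\infty$. Let $E_c$ be the set of entropies of minimal bounded speedups of $T$ with orbit number $c$, and assume that $E_c\ne\emptyset$. If every ergodic measure of positive entropy on every minimal cover of degree $c$ is a uniform lift, then $E_c=\{c\,h(T)\}$. Otherwise $E_c$ is a dense subset of $[c\,h(T),\infty)$.
\end{theorem}

\begin{proof}
The suprema in Theorem \ref{thm:entropy} may be taken over ergodic measures, which proves the first assertion.

For the second, let $\nu_0$ be an ergodic measure of positive entropy on a minimal cover $Y$ of degree $c$, and suppose that it is not a uniform lift. Its projection $m$ is ergodic, and $\nu_0\le c\,\tilde m$. The density $d\nu_0/d\tilde m$ is $R$-invariant. If it were positive almost everywhere, then $\tilde m$ would be equivalent to the ergodic measure $\nu_0$, and hence equal to it. So its zero set $D$ has $\tilde m(D)>0$. The projection of $D$ is invariant, and therefore has full $m$-measure.

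Choose a measurable map $X\to C$ whose graph lies in $D$ almost everywhere. Given $\varepsilon>0$, choose a continuous map $X\to C$ that agrees with it outside a set of $m$-measure less than $\varepsilon$. The graph of the continuous map is a section $U$ with $\nu_0(U)<\varepsilon$. For $0\le t\le1$ put
$$f_t=\frac{1-t}{c}+t\,1_U,\qquad H(t)=\sup_{\nu\in\MM(Y,R)}\frac{h_\nu(R)}{\int f_t\,d\nu}.$$
The numerators are at most $h(T)$. By minimality, the denominators are bounded away from zero uniformly in $t$ and $\nu$. So $H$ is continuous, with $H(0)=c\,h(T)$ and $H(1)\ge h_{\nu_0}(R)/\varepsilon$. Since $\pi_*f_t=1$, Lemma \ref{lem:section}(2) and Theorem \ref{thm:entropy} show that every $H(t)$ lies in the closure of $E_c$. Now let $\varepsilon\to0$.
\end{proof}

\begin{remark}
The second alternative does occur. The construction in \cite[\S2.2]{AAO}, applied to a Bernoulli shift of finite entropy, gives a uniquely ergodic $T$ with $0<h(T)<\infty$ such that $T^2$ is minimal but not ergodic. The ergodic measures on the cover $Y_{T^2}$ are then not uniform lifts. So $h(S)$ has no upper bound in terms of $c$ and $h(T)$ alone.
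\end{remark}

\section{Odometers}

A minimal Cantor system is an odometer exactly when it has a refining sequence of one-column KR-partitions that separates points. Equivalently, it is equicontinuous. On an odometer, a class in $K^0$ vanishes if and only if its integral does.

\begin{lemma}\label{lem:odo}
A minimal cover of an odometer is an odometer, and it is determined up to isomorphism by its degree.
\end{lemma}

\begin{proof}
Put the cover in normal form over a sufficiently fine one-column partition. It is then described by a single permutation, which must be a $c$-cycle by minimality. So the floors of the lifted partition are permuted cyclically. This holds for all sufficiently fine partitions in the sequence, so the cover is an odometer. Two covers of the same degree can be put in normal form over the same partition, and any two $c$-cycles are conjugate.
\end{proof}

\begin{theorem}\label{thm:odo}
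Let $S$ be a minimal bounded speedup of a minimal Cantor system $(X,T)$. Then $S$ is an odometer if and only if $T$ is. In that case, every minimal bounded speedup of $T$ with the same orbit number is conjugate to $S$ by an element of $[[T]]$.
\end{theorem}

\begin{proof}
If $T$ is an odometer then so is $S$, by \cite{AAO}. If $S$ is an odometer, then its fine one-column partitions give one-column partitions of the tower $Y_S$. So $Y_S$ is an odometer, and its factor $(X,T)$ is equicontinuous.

For the last assertion, the cover is unique by Lemma \ref{lem:odo}. The condition $\pi_*u=[1]$ forces $u$ to have integral $1/c$, which determines $u$. Now apply Theorem \ref{thm:class}.
\end{proof}

\section{Substitution Subshifts}

\subsection{Background on substitutions}

By a \emph{substitution system} we mean a system conjugate to the subshift $X_\theta$ of a primitive aperiodic substitution $\theta$. Such a system is minimal and uniquely ergodic, and we write $\int u$ for the integral of a class $u$. All shift maps are denoted by $T$.

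For a morphism $\rho$ of free monoids, let $|\rho|$ and $\langle\rho\rangle$ be the greatest and least lengths of the image of a letter. Let $M_\rho$ be the matrix whose $(a,b)$ entry counts the occurrences of $b$ in $\rho(a)$. Thus $M_{\rho\rho'}=M_{\rho'}M_\rho$, and $M_\rho\one$ is the vector of lengths, where $\one$ is the column of ones.

We call $\theta$ \emph{normalized} if it is aperiodic and the words $\theta(a)$ all have the same first letter, all have the same last letter, and each contain every letter. In particular $\langle\theta\rangle\ge2$. We will use the following published results.

\begin{enumerate}
\item[(S1)] From a primitive aperiodic substitution one can compute a normalized substitution and a conjugacy between their subshifts (\cite{DHS} and \cite[\S3]{DL}, followed by passage to a power).
\item[(S2)] For normalized $\theta$, the families $\PP(n)=\{T^j\theta^n[a]:a\in\A,\ 0\le j<|\theta^n(a)|\}$ are KR-partitions, where $[a]=\{x\in X_\theta:x_0=a\}$. They refine one another and generate the topology, and their bases shrink to a point. The map $\theta^n$ conjugates $T$ to the induced map on the base of $\PP(n)$ \cite{Mosse,DHS}.
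\item[(S3)] A Cantor factor of a substitution system is a substitution system or an odometer \cite{DHS}.
\item[(S4)] Conjugacy of primitive substitution subshifts is decidable \cite{DL}.
\item[(S5)] The subshift of a primitive aperiodic substitution on $e$ letters has at most $e^2$ orbits that are forward asymptotic to another orbit \cite{BDH}.
\end{enumerate}

Let $\theta$ be normalized on an alphabet $\A$ with $e$ letters. By (S2) there is an $L\ge1$ such that $x[-L,L]$ determines the floor of $\PP(1)$ containing $x$. Whether a given $L$ works is a finite check on the language, so $L$ is computable.

For $v\in\Z^\A$, write $[v,n]$ for the class of $\sum_av_a1_{\theta^n[a]}$. Every class has this form, and $[v,n]=[M_\theta v,n+1]$. Moreover, $[v,n]=0$ if and only if $M_\theta^ev=0$. Hence $K^0(X_\theta)$ is torsion free, of rank equal to $\rank M_\theta^e$. By unique ergodicity, a class with positive integral has positive column sums on $\PP(n)$ for large $n$. So the positive classes are exactly those with positive integral, and each is of the form $[v,n]$ with $v>0$ entrywise.

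\subsection{Substitution systems are preserved in both directions}

The construction in the next lemma comes from \cite{DHS}.

\begin{lemma}\label{lem:subtower}
Let $Y=X_\sigma$ with $\sigma$ normalized, and let $u=[v,n]$ with $v>0$. Then $Y^u$ is conjugate to $Y^{[v,0]}$, and to the subshift of a primitive substitution that can be computed from $\sigma$ and $v$.
\end{lemma}

\begin{proof}
The first claim follows from the last sentence of (S2). Put $\iota(b)=(b,0)\cdots(b,v_b-1)$. Then $Y^{[v,0]}$ is conjugate to the subshift generated by $\iota(Y)$. For large $k$, each word $\iota\sigma^k(b)$ can be cut into $v_b$ consecutive words that each contain every letter. Call these words $\xi(b,0),\dots,\xi(b,v_b-1)$. Then $\xi$ is primitive and $\xi\iota=\iota\sigma^k$, so $X_\xi$ is the subshift generated by $\iota(Y)$.
\end{proof}

For $g=(g_a)\in\Sym(C)^\A$, let $Y_g$ be the cover of $X_\theta$ with $\kappa(x)=g_{x_0}$. Define a self-map $\Phi$ of the finite set $\Sym(C)^\A$ by
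$$\Phi(g)_a=g_{a_r}\cdots g_{a_1},\qquad\text{where }\theta(a)=a_1\cdots a_r.$$

\begin{lemma}\label{lem:covers}
Let $\theta$ be normalized. Every cover of $X_\theta$ of degree $c$ is isomorphic to $Y_g$ for some $\Phi$-periodic $g$. The minimal covers are substitution systems, and one can compute a list that contains each of them, together with a primitive substitution generating it.
\end{lemma}

\begin{proof}
Let $Y_{n,g}$ be the cover whose cocycle is trivial except on the top floors of $\PP(n)$, where it equals $g_a$ in column $a$. Thus $Y_{0,g}=Y_g$. Passing to normal form shows that every cover is isomorphic to some $Y_{n,g}$, and that $Y_{n,g}\cong Y_{n+1,\Phi g}$. For large $j$ the point $\Phi^jg$ is periodic. Since $\Phi$ permutes its periodic points, $\Phi^jg=\Phi^{n+j}g'$ for some periodic $g'$. Hence $Y_{n,g}\cong Y_{n+j,\Phi^jg}\cong Y_{g'}$.

Now suppose that $\Phi^qg=g$. A \emph{lift} of a word $a_1a_2\cdots$ is a word $(a_1,l_1)(a_2,l_2)\cdots$ with $l_{i+1}=g_{a_i}l_i$. We may identify $Y_g$ with the subshift of lifts of points of $X_\theta$. Let $\sigma(a,l)$ be the lift of $\theta^q(a)$ with $l_1=l$. Because $\Phi^qg=g$, the substitution $\sigma$ takes lifts to lifts, and $\sigma^n(a,l)$ is the lift of $\theta^{qn}(a)$ with $l_1=l$. A lift of a subword extends to a lift of the whole word, so $Y_g=X_\sigma$.

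If $\sigma$ is primitive then $Y_g$ is minimal. If $Y_g$ is minimal, then all its long words contain every letter, so $\sigma$ is primitive. Primitivity is decidable, which gives the list.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $S$ be any bounded speedup, with orbit number $c$, of a minimal Cantor system $(X,T)$. Then $X$ is a disjoint union of at most $c$ clopen sets on which $S$ is minimal, and the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is a substitution system;
\item every minimal component of $S$ is a substitution system;
\item some minimal component of $S$ is a substitution system.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}, $Y_S$ is a disjoint union of at most $c$ clopen minimal covers $Y_i$. The components of $S$ are the induced systems on the sets $U_S\cap Y_i$. So (1) implies (2) by Lemmas \ref{lem:covers} and \ref{lem:subtower}, and (2) clearly implies (3).

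Assume (3). Then some $Y_i$ is a tower over a substitution system, so it is a substitution system by Lemma \ref{lem:subtower}. Its factor $(X,T)$ is not an odometer, since otherwise the expansive system $Y_i$ would be an odometer by Lemma \ref{lem:odo}. Now (S3) gives (1).
\end{proof}

\subsection{The orbit number is an invariant}

Let $a(T)$ be the number of $T\times T$-orbits of pairs $(x,x')$ such that $x\ne x'$ and $d(T^nx,T^nx')\to0$ as $n\to+\infty$. An infinite subshift always has such a pair. In a system without periodic points, no point is asymptotic to two different points of one orbit. So (S5) gives
\begin{equation}\label{eq:asym}
1\le a(T)\le e^4
\end{equation}
for the subshift of a primitive aperiodic substitution on $e$ letters.

\begin{proposition}\label{prop:asym}
The number $a(T)$ is invariant under Kakutani equivalence, and $a(S)=c\,a(T)$ for every minimal bounded speedup $S$ with orbit number $c$. In particular, if $T$ is a substitution system, then minimal bounded speedups of $T$ with different orbit numbers are not Kakutani equivalent, and none with $c>1$ is Kakutani equivalent to $T$.
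\end{proposition}

\begin{proof}
Two $R$-asymptotic points eventually visit a clopen set $U$ at the same times, and so give an $R_U$-asymptotic pair. Two $R_U$-asymptotic points eventually have the same return times, and so give an $R$-asymptotic pair. These constructions are mutually inverse on orbits of pairs, so $a(R_U)=a(R)$.

Now let $R$ be a cover of degree $c$. Distinct points in one fibre are never asymptotic, so asymptotic pairs project to asymptotic pairs. If $(x,x')$ is asymptotic, then $\kappa(T^nx)=\kappa(T^nx')$ for all large $n$. So each of the $c$ points above $x$ is asymptotic to exactly one point above $x'$. As there are no periodic points, the $c$ resulting pairs lie in different orbits. Hence $a(R)=c\,a(T)$. Apply this to $Y_S$, and use \eqref{eq:asym} for the last assertion.
\end{proof}

\subsection{Deciding whether a substitution is a speedup}

There are only finitely many covers to consider, but each may carry infinitely many admissible classes $u$. The next lemma reduces these to a finite list.

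\begin{lemma}\label{lem:finite}
Let $\sigma$ and $\tau$ be normalized substitutions, let $Y=X_\sigma$ and $Z=X_\tau$, and let $\delta>0$ be rational. One can compute an integer $N$ with the following property. If $u\in K^0(Y)$ satisfies $\delta\le\int u\le1$ and $Y^u$ is conjugate to $Z$, then $u=[v,N]$ for a vector $v$ with entries between $1$ and $|\sigma|^{N+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ and $\mathcal D$ be the alphabets of $\sigma$ and $\tau$. Put $s=|\sigma|$, $t=|\tau|$ and $e=|\mathcal D|$. Let $\PP(n)$ and $\mathcal Q(m)$ be the partitions of $Y$ and $Z$ given by (S2), and let $L$ be the constant for $\tau$ described after (S5). Set
$$K=s^2t^2L,\qquad J=(K+1)^{e|\mathcal B|}.$$

\emph{Step 1. The word $z[-L|\tau^m|,L|\tau^m|]$ determines the floor of $\mathcal Q(m)$ containing $z$.}
Write $z=T^j\tau^m(z')$ with $0\le j<|\tau^m(z'_0)|$. The floor of $\mathcal Q(m+1)$ containing $z$ is determined by $j$ and $z'[-L,L]$. These can be read from the $\mathcal Q(m)$-floors of the points $T^iz$ with $|i|\le L|\tau^m|$. By induction, the radius $L\sum_{i<m}|\tau^i|$ suffices for $\mathcal Q(m)$. This is at most $L|\tau^m|$, because $|\tau^{i+1}|\ge2|\tau^i|$.

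\emph{Step 2. Coding the conjugacy.}
Represent $u$ by $f=\sum_bw_b1_{\sigma^{n_0}[b]}$ with $w>0$, and let $\psi:Y^f\to Z$ be a conjugacy. For large $n$, the letter $\psi(y,k)_0$ depends only on $k$ and on the floor of $\PP(n)$ containing $y$. Let $\omega_n(b)$ be the word of these letters read along the part of $Y^f$ above column $b$ of $\PP(n)$. Then
$$\omega_{n+1}=\omega_n\sigma,\qquad\omega_n(Y)\subset Z,\qquad u=[M_{\omega_n}\one,n].$$

\emph{Step 3. Renormalization.}
For large $n$, let $m=m(n)\ge1$ be the largest integer with $L|\tau^m|<\langle\omega_{n-1}\rangle$. The words $\omega_n(b)$ have a common prefix and a common suffix of length $\langle\omega_{n-1}\rangle$. By Step 1, all of $\omega_n(Y)$ lies in a single floor $T^j\tau^m[d]$.

Take $y\in[b]$, and put $z=\omega_n(y)$ and $r=|\omega_n(b)|$. Both $z$ and $T^rz=\omega_n(Ty)$ lie in that floor. Hence
$$z[-j,r-j)=\tau^m(\rho(b))\quad\text{and}\quad z[-j,0)=z[r-j,r)$$
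for some nonempty word $\rho(b)$. So $\omega_n(b)=z[0,r)$ and $\tau^m(\rho(b))$ contain each letter equally often. Writing $A_n=M_\rho$, we get
$$M_{\omega_n}=A_nM_\tau^{m(n)}.$$
Every $\sigma(b)$ and every $\tau(d)$ contains all letters, so $|\omega_{n-2}|\le\langle\omega_{n-1}\rangle$ and $|\tau^{m-1}|\le\langle\tau^m\rangle$. By the maximality of $m$,
$$|\omega_n|\le s^2\langle\omega_{n-1}\rangle\le s^2L|\tau^{m+1}|\le K\langle\tau^m\rangle.$$
So $A_n$ has row sums between $1$ and $K$, and there are at most $J$ possibilities for it.

\emph{Step 4. Descent.}
Choose a large $n$ and $1\le q\le J$ with $A_n=A_{n+q}=A$. Put $m=m(n)$ and $q'=m(n+q)-m\ge0$. Then
$$M_\sigma^qAM_\tau^m=AM_\tau^{m+q'}.$$
Apply both sides to $\one$ and compare the largest entries. This gives $2^{q'}\le s^q$, so $q'\le sJ$. For $i\ge e$, the range of $M_\tau^i$ over $\Q$ is contained in that of $M_\tau^m$. Hence $M_\sigma^qAM_\tau^i=AM_\tau^{i+q'}$, and so
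$$[AM_\tau^{i+q'}\one,\,k+q]=[AM_\tau^i\one,\,k]\qquad(i\ge e,\ k\ge0).$$
Start from $u=[AM_\tau^m\one,n]$ and apply this identity as long as possible. We reach $u=[AM_\tau^i\one,k]$ with either $k<J$ or $i<e+sJ$.

In the second case, the entries of $AM_\tau^i\one$ are at most $Kt^{e+sJ}$. The base of $\PP(k)$ has measure at most $2^{-k}$, so
$$\delta\le\int u\le2^{-k}Kt^{e+sJ}.$$
In both cases $k\le N$, where $N$ is the least integer with $N\ge J$ and $2^N\delta\ge Kt^{e+sJ}$. Thus $u=[v,N]$ with $v>0$.

Finally, every column of $\PP(N+1)$ passes through $\sigma^N[b]$, so this set has measure at least $s^{-N-1}$. Since $\int u\le1$, we get $v_b\le s^{N+1}$.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm which, given primitive aperiodic substitutions $\theta$ and $\tau$, decides whether $X_\tau$ is conjugate to a bounded speedup of $X_\theta$.
\end{theorem}

\begin{proof}
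By (S1) we may assume that both substitutions are normalized. Let $\mathcal D$ be the alphabet of $\tau$. By Proposition \ref{prop:asym} and \eqref{eq:asym}, only the orbit numbers $c\le|\mathcal D|^4$ need to be considered. For each of them, Lemma \ref{lem:covers} lists the minimal covers $Y$ of degree $c$. By (S1), each $Y$ comes with an explicit conjugacy to the subshift of a normalized substitution.

By Theorem \ref{thm:class}, we must decide whether some $Y$ on the list has a positive class $u$ such that
$$\pi_*u=[1]\qquad\text{and}\qquad Y^u\cong X_\tau.$$
The invariant measure of $Y$ is the uniform lift of that of $X_\theta$, so the first condition forces $\int u=1/c$. Lemma \ref{lem:finite}, with $\delta=1/c$, therefore gives a finite list of candidates $u$.

Each candidate is represented by an explicit function $f$ of finitely many coordinates. Two points in one floor of the partition $\PP(n)$ of $X_\theta$ agree in all coordinates $i$ with $|i|\le\langle\theta^{n-1}\rangle$. So we can find an $n$ for which $\pi_*f-1$ is constant on floors, and compute its vector $w$ of column sums. The first condition holds if and only if $M_\theta^{|\A|}w=0$. The second is decidable by Lemma \ref{lem:subtower} and (S4).
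\end{proof}

\begin{corollary}\label{cor:flow}
Flow equivalence of the subshifts of primitive aperiodic substitutions is decidable.
\end{corollary}

\begin{proof}
Let $Y=X_\sigma$ and $Z=X_\tau$, with $\sigma$ and $\tau$ normalized. They are flow equivalent if and only if $Z\cong Y^{[v,n]}$ for some $v>0$ and some $n$. By Lemma \ref{lem:subtower}, the choice of $n$ does not matter. We have $\int[v,0]\ge1$. By (S2), increasing $n$ by one multiplies $\int[v,n]$ by the measure of $\sigma(Y)$, which lies in $[1/|\sigma|,1/2]$. So we may assume that $1/|\sigma|\le\int[v,n]\le1$. Lemma \ref{lem:finite} leaves finitely many candidates, and we test each by Lemma \ref{lem:subtower} and (S4).
\end{proof}

\subsection{Counting the speedups}

For the rest of the paper, $(X,T)=(X_\theta,T)$, where $\theta$ is normalized on an alphabet $\A$ with $e$ letters. We write $M=M_\theta$.

\begin{theorem}\label{thm:count}
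The minimal bounded speedups of $T$ with orbit number $c$ lie in at most $(c!)^e$ Kakutani equivalence classes. They form infinitely many conjugacy classes if and only if some minimal cover $Y$ of degree $c$ satisfies
$$\rank K^0(Y)>\rank K^0(X).$$
Otherwise, up to conjugacy in $[[T]]$, there is exactly one for each minimal cover of degree $c$. The number of conjugacy classes, finite or infinite, is computable from $\theta$ and $c$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:class} and Lemma \ref{lem:covers}. Fix a minimal cover $Y$ of degree $c$. The solutions of $\pi_*u=[1]$ form a coset of $\ker\pi_*$. They all have integral $1/c$, so they are all positive. Since $\pi_*$ is onto and $K^0(Y)$ is torsion free, the coset is a single point if the ranks agree, and is infinite otherwise. In the latter case, Lemma \ref{lem:finite} shows that each conjugacy class of systems arises from only finitely many $u$, so there are infinitely many classes.

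The ranks are computable from the substitutions. If they agree for every cover, take one section of each cover and compare the resulting systems by Lemma \ref{lem:subtower} and (S4).
\end{proof}

We now show that the infinite case is the usual one. The cover belonging to the speedup $T^c$ is
$$Y_c=X\times\Z/c\Z,\qquad R(x,j)=(Tx,j+1).$$
Let $h_m=M^m\one$ be the vector of heights of $\PP(m)$. If a prime $\ell$ divides both $c$ and all entries of some $h_m$, then $T^c$ is not minimal, since it preserves the union of the floors whose heights are multiples of $\ell$. Conversely, if $T^\ell$ is not minimal, then $T$ cyclically permutes a clopen partition with $\ell$ elements. The base of $\PP(m)$ lies in one of these for large $m$, so $h_m\equiv0\pmod\ell$, and hence $h_e\equiv0\pmod\ell$. Thus $T^\ell$ is minimal for all but finitely many primes $\ell$.

For a vector $v$ indexed by $\A$ and a word $w$, put $v(w)=\sum_iv_{w_i}$. Define matrices $N_k(z;v)$ by
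$$N_k(z;v)_{a,b}=\sum_{\theta^k(a)=wbw'}z^{v(w)},$$
where the sum runs over the occurrences of $b$ in $\theta^k(a)$. These are specializations of the spectral cocycle of \cite{BS}. Directly from the definition,
\begin{equation}\label{eq:cocycle}
N_k(1;v)=M^k,\qquad N_{k+l}(z;v)=N_l(z;M^kv)\,N_k(z;v).
\end{equation}

\begin{lemma}\label{lem:twist}
Suppose that $T^c$ is minimal, that $\zeta^c=1$ with $\zeta\ne1$, and that for some $m$ we have $\rank N_k(\zeta;h_m)\ge2$ for all $k$. Then $\rank K^0(Y_c)>\rank K^0(X)$.
\end{lemma}

\begin{proof}
Suppose not, so that $\pi_*$ is injective. Fix $b\in\A$, let $f$ be the indicator function of $\theta^m[b]$, and put $F(x,j)=\zeta^jf(x)$. Since $\sum_j\zeta^j=0$, the function $F$ is a complex linear combination of the integer valued functions $f(x)(1_{\{i\}}(j)-1_{\{0\}}(j))$. These have zero transfer, so they are coboundaries. Hence $F=G\circ R-G$ with $G$ locally constant. Putting $g(x)=c^{-1}\sum_j\zeta^{-j}G(x,j)$, we get $f=\zeta\,g\circ T-g$.

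For large $k$, the function $g$ has a constant value $\gamma$ on the base of $\PP(m+k)$. For $x\in\theta^{m+k}[a]$ and $h=|\theta^{m+k}(a)|$, we obtain
$$N_k(\zeta;h_m)_{a,b}=\sum_{j=0}^{h-1}\zeta^jf(T^jx)=\gamma\,(\zeta^h-1).$$
Here $\gamma$ depends only on $b$, and $h$ only on $a$. So for large $k$ the matrix has rank at most one, a contradiction.
\end{proof}

To verify the rank condition we reduce to one variable. Suppose that $Mv=\alpha v$ in one of the following two settings.
\begin{enumerate}
\item[(I)] The entries of $v$ and the number $\alpha$ are positive integers, $\Lambda=\Z[z]$, and $\Omega$ is the set of roots of unity of order prime to $\alpha$.
\item[(II)] For a prime $\ell$, we have $v\in\Z_\ell^\A$ and $\alpha\in\Z_\ell^\times$, the ring $\Lambda$ is $\Z_\ell[[z-1]]$, and $\Omega$ is the set of roots of unity of $\ell$-power order. Here we fix an embedding $\overline\Q\subset\overline\Q_\ell$.
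\end{enumerate}
In both settings $N_k(z;v)$ has entries in the integral domain $\Lambda$, and $\zeta\mapsto\zeta^\alpha$ preserves the order of each $\zeta\in\Omega$. A nonzero element of $\Lambda$ vanishes at only finitely many points of $\Omega$. In setting (II) this follows from the Weierstrass preparation theorem.

\begin{lemma}\label{lem:stable}
In setting (I) or (II), suppose that every $N_k(z;v)$ has rank at least $2$ over the fraction field of $\Lambda$. Then for every $\zeta\in\Omega$ of sufficiently large order, $\rank N_k(\zeta;v)\ge2$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, the ranks over the fraction field are nonincreasing in $k$. So they equal some $r\ge2$ for all $k\ge k_0$, where $k_0\ge1$. For all $\zeta\in\Omega$ of sufficiently large order, both $N_{k_0}(\zeta;v)$ and $N_{2k_0}(\zeta;v)$ have rank $r$.

Fix such a $\zeta$, and put $\zeta_i=\zeta^{\alpha^{ik_0}}$ and $B_i=N_{k_0}(\zeta_i;v)$. The roots $\zeta_i$ have the same order as $\zeta$. So $B_i$ and $B_{i+1}B_i=N_{2k_0}(\zeta_i;v)$ have rank $r$ for every $i$. It follows that $B_{i+1}$ maps the range of $B_i$ isomorphically onto the range of $B_{i+1}$. Hence $N_{jk_0}(\zeta;v)=B_{j-1}\cdots B_0$ has rank $r$ for every $j\ge1$. The rank of $N_k(\zeta;v)$ is nonincreasing in $k$, which finishes the proof.
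\end{proof}

\begin{theorem}\label{thm:large}
Let $(X,T)$ be a substitution system. For every sufficiently large $c$ such that $T^c$ is minimal, and in particular for every sufficiently large prime $c$, the system $T$ has infinitely many pairwise nonconjugate minimal bounded speedups with orbit number $c$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:count}, it suffices to find $\zeta$ and $m$ as in Lemma \ref{lem:twist}.

\emph{Case 1: $\rank M^e=1$.}
The range of $M^e$ is spanned by $v=h_e$, so $Mv=\alpha v$ for a positive integer $\alpha$. Since $\alpha$ divides all entries of $h_{e+1}$ and $T^c$ is minimal, $c$ is prime to $\alpha$. We are in setting (I).

We check that $N_k(z;v)$ has rank at least $2$. Telescoping gives
$$\sum_bN_k(z;v)_{a,b}\,(1-z^{v_b})=1-z^{v(\theta^k(a))}.$$
If the rank were one, the rows would therefore all become equal after dividing row $a$ by $1-z^{v(\theta^k(a))}$. As a power series, the $b$th entry of the divided row $a$ is $\sum z^{v(w)}$, summed over the prefixes $wb$ of the infinite word $\theta^k(a)\theta^k(a)\cdots$. Since $v>0$, these series determine the infinite word. So the infinite words would coincide for all $a$, and the words $\theta^k(a)$ would be powers of a single word. This contradicts aperiodicity.

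By Lemma \ref{lem:stable}, for large $c$ we may take $m=e$ and $\zeta$ of order $c$.

\emph{Case 2: $\rank M^e\ge2$.}
For a prime $\ell$, let $r_\ell$ be the rank of $M^e$ modulo $\ell$. This is the least rank modulo $\ell$ of any power of $M$. We have $r_\ell\ge2$ for all but finitely many $\ell$. Since $T^c$ is minimal, $r_\ell\ge1$ for every prime $\ell$ dividing $c$.

Suppose that some prime $\ell$ dividing $c$ has $r_\ell\ge2$. Take $\zeta$ of order $\ell$ and $m=0$. The homomorphism $\Z[\zeta]\to\Z/\ell\Z$ with $\zeta\mapsto1$ sends $N_k(\zeta;\one)$ to $M^k$. So $N_k(\zeta;\one)$ has a nonzero $2\times2$ minor, as required.

Otherwise, all prime factors of $c$ belong to the finite set of primes with $r_\ell=1$. If $c$ is large, it is then divisible by a high power $\ell^j$ of one of them. For each such $\ell$, Hensel's lemma applied to the characteristic polynomial gives an $M$-invariant splitting $\Z_\ell^\A=E_0\oplus E_1$. The powers of $M$ tend to zero on $E_0$, while $E_1$ has rank one and $M$ acts on it by a unit $\alpha$. Let $v$ be the component of $\one$ in $E_1$. We are in setting (II), and $N_k(z;v)$ has rank at least $2$ because it specializes to $M^k$ at $z=1$.

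Take $\zeta$ of order $\ell^j$, and take $m$ so large that $h_m\equiv\alpha^mv\pmod{\ell^j}$. Then
$$N_k(\zeta;h_m)=N_k(\zeta^{\alpha^m};v).$$
The root $\zeta^{\alpha^m}$ has order $\ell^j$. So by Lemma \ref{lem:stable}, once $j$ is large, this matrix has rank at least $2$ for all $k$.
\end{proof}

\begin{example}
Suppose that $\det M=\pm1$, as for the substitution $0\mapsto001$, $1\mapsto01$, which generates the Fibonacci subshift. Then every power of $T$ is minimal and $r_\ell=e\ge2$ for every prime $\ell$. The proof above gives infinitely many nonconjugate speedups for every orbit number $c\ge2$.
\end{example}

\begin{example}
In general, small values of $c$ must be excluded. Let $\theta(0)=01000$ and $\theta(1)=00010$. The fixed point of $\theta$ is aperiodic: a period divisible by $5$ could be divided by $5$, and a period prime to $5$ would force every letter to be $0$.

For $c=2$ we have $\Phi(g_0,g_1)=(g_1,g_1)$, so $Y_2$ is the only minimal double cover. The two lifted columns of $\PP(n+1)$ that start on a given sheet pass equally often through each lifted column of $\PP(n)$. Hence every class in $K^0(Y_2)$ is a combination of the classes of $B\times\{0\}$ and $B\times\{1\}$, where $B$ is the base of $\PP(n+1)$ and $n$ is large. These two classes are equal, because all heights are odd. So $K^0(Y_2)$ has rank one. By Theorem \ref{thm:count}, every minimal bounded speedup with orbit number $2$ is conjugate to $T^2$ in $[[T]]$.
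\end{example}

\begin{remark}
Theorem \ref{thm:count} settles each orbit number individually, but Theorem \ref{thm:large} says nothing about large $c$ for which $T^c$ is not minimal. We do not know whether the number of conjugacy classes is either zero or infinite for every sufficiently large $c$.
\end{remark}

\end{document}
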